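\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\C}{\mathcal C}
\newcommand{\pC}{\widetilde{\mathcal C}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Pj}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\title[Mal'tsev conditions with an embedding theorem]{A characterisation of the linear Mal'tsev conditions with an embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{linear Mal'tsev condition} on a variety can be read as an exactness property, and so imposed on any regular category. We determine when such properties suffice to recognise the small regular subcategories of the varieties satisfying a given non-trivial condition. They suffice just when the condition implies $n$-permutability for some $n$. One further axiom is then required: a relation containing a transitive tournament on $n+1$ vertices must have a loop. In every other case there is a counterexample, which lies inside an algebraically exact category obeying all equations between limits and sifted colimits that hold in the varieties concerned. If algebraically exact categories of this kind are admitted as targets, then a conservative embedding theorem holds for every condition.
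\end{abstract}
\maketitle

\section{Introduction}

In~\cite{ALR}, Ad\'amek, Lawvere and Rosick\'y studied the equations between small limits and sifted colimits which hold in all varieties of (finitary, many-sorted) algebras. A complete and sifted-cocomplete category obeying these equations is called \emph{algebraically exact}. Confirming their conjecture, Garner~\cite{Garner} proved that this happens precisely when:
\begin{enumerate}[(E1)]
\item The category is exact in the sense of Barr;
\item Its filtered colimit functors preserve finite limits;
\item A small product of regular epimorphisms is a regular epimorphism;
\item The distributive law of filtered colimits over small products holds.
\end{enumerate}
For finite diagrams one can say more. Call a functor \emph{regular} if it preserves finite limits and regular epimorphisms, and an \emph{embedding} if it is also fully faithful. By Barr's theorem~\cite{Barr71}, every small regular category embeds in a variety, indeed in a presheaf category. Thus exactness conditions give a complete account of the class of all varieties. The purpose of this article is to decide when the same is true of the smaller classes studied in categorical algebra.

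By a \emph{linear condition} $\Sigma$ we mean a finite set of operation symbols of positive arity, together with a finite set of identities in which each side is a variable or a single symbol applied to variables. We always require the identities to include $f(x,\dots,x)=x$ for each symbol $f$. A \emph{$\Sigma$-algebra} is a set with operations satisfying $\Sigma$, and a \emph{$\Sigma$-variety} is a variety having, in each sort, terms satisfying $\Sigma$. We call $\Sigma$ \emph{trivial} if it can be satisfied by projections. The existence of a Mal'tsev, majority or near-unanimity term is a linear condition, as is that of J\'onsson or Day terms of a given length. So too, by~\cite{HM}, is $n$-permutability of congruences, which amounts to the condition
\begin{equation}\tag{$\mathrm H_n$}
\begin{gathered}
q_1(x,y,y)=x,\qquad q_{n-1}(x,x,y)=y,\\
q_l(x,x,y)=q_{l+1}(x,y,y)\quad(1\le l<n-1).
\end{gathered}
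\end{equation}
Throughout, $n$ is at least $2$.

Following Janelidze~\cite{Jan}, linear conditions may be interpreted in any regular category; we give the definition below. One would like to know that a small regular category satisfying $\Sigma$ embeds in a $\Sigma$-variety, as an abelian one embeds in a category of modules~\cite{Mitchell}. The closest results are those of Jacqmin~\cite{Jac18,Jac20}, who treats the Mal'tsev property and, more generally, matrix conditions. His functors are conservative and regular, and their targets are essentially algebraic categories, whose operations are only partially defined. The comparison of the regular and the varietal settings is raised as a problem in~\cite{HJJ}.

To state our answer we need two further notions. The \emph{hull} of $\Sigma$ is the class of algebraically exact categories obeying every equation between limits and sifted colimits that holds in all $\Sigma$-varieties. We make this precise, and extend Garner's theorem to it, in Proposition~\ref{hull}. The \emph{loop axiom} for a regular category is the assertion, in its internal logic, that every relation $R\le P\times X\times X$ satisfies
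\begin{equation}\tag{$\mathrm L_n$}
\bigwedge_{0\le i<j\le n}R(p,x_i,x_j)\ \vdash\ \exists x.\,R(p,x,x).
\end{equation}
A \emph{regular subcategory} will be a full one closed under finite limits and images.

\begin{Thm}\label{main}
For a linear condition $\Sigma$, the following are equivalent:
\begin{enumerate}[(i)]
\item Each small regular subcategory of a category in the hull of $\Sigma$ embeds in a $\Sigma$-variety;
\item There is a set of linear conditions whose satisfaction is necessary and sufficient for a small regular category to embed in a $\Sigma$-variety;
\item Either $\Sigma$ is trivial, or the variety of $\Sigma$-algebras is $n$-permutable for some $n$.
\end{enumerate}
If the variety of $\Sigma$-algebras is $n$-permutable, then a small regular category embeds in a $\Sigma$-variety just when it satisfies $\Sigma$ and $(\mathrm L_n)$. If the category is exact, the embedding can be chosen to preserve all finite colimits that exist.
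\end{Thm}

In particular, the small regular categories which embed in $n$-permutable varieties are exactly those satisfying $(\mathrm L_n)$. For $n=2$ this axiom is a form of the Mal'tsev property, but for $n\ge3$ it is strictly stronger than $(\mathrm H_n)$. On the other side of the boundary lie all non-trivial conditions satisfied by lattices, among them the majority, near-unanimity, J\'onsson and Day conditions. There the failure is total: our counterexample has no non-constant left exact functor to a variety satisfying \emph{any} non-trivial linear condition. What remains true for every $\Sigma$ is that algebraically exact categories can take the place of varieties.

\begin{Thm}\label{second}
Let $\Sigma$ be a linear condition. A small regular category admits a conservative regular functor to a category in the hull of $\Sigma$ just when it satisfies every linear condition that holds in all $\Sigma$-varieties.
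\end{Thm}

\section{The result}

For the positive half of Theorem~\ref{main} we follow the strategy of Mitchell, which is to pass to the pro-completion and map out of its projective objects. Barr observed that a regular category may not have enough of these in its pro-completion~\cite{Barr86}, and later gave a sufficient condition, that of effective unions~\cite{Barr88}, which is close to our case $n=2$. We shall show that any loop axiom supplies enough projectives. For the negative half, we construct a category in the hull of $\Sigma$ whose objects evolve in rational time, and in which the operations of $\Sigma$ are available only after a delay. The same category will serve for Theorem~\ref{second}. We call regular epimorphisms \emph{covers}, and use the internal logic of regular categories freely.

Let $\Sigma$ be a linear condition in the variables $x_1,\dots,x_k$. For a symbol $f$ of arity $m_f$, let $I_f$ be the set of functions $\sigma\colon\{1,\dots,m_f\}\to\{1,\dots,k\}$, and abbreviate $f(x_{\sigma(1)},\dots,x_{\sigma(m_f)})$ to $f(x_\sigma)$. A regular category \emph{satisfies $\Sigma$} if, for every object $X$ and every family of relations $R_f\le X^{I_f}$, the following is valid:
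\begin{quote}
If $x_1,\dots,x_k\in X$ are such that $(x_{\sigma(i)})_{\sigma\in I_f}\in R_f$ for all $f$ and all $i\le m_f$, then there exist tuples $(y_{f,\sigma})_{\sigma\in I_f}\in R_f$ such that the identities of $\Sigma$ become true when each $f(x_\sigma)$ is replaced by $y_{f,\sigma}$.
\end{quote}
This property is reflected by conservative regular functors. A $\Sigma$-variety has it, since we may take $y_{f,\sigma}=f(x_\sigma)$. Conversely, a variety having it is a $\Sigma$-variety: take $X$ free on $k$ generators of a given sort, and $R_f$ generated by the tuples in the hypothesis.

By taking images, we see that the property is unchanged if we allow arbitrary morphisms $R_f\to X^{I_f}$ in place of relations. It then takes the following form:
\begin{equation}\label{form}\tag{$\ast$}
\parbox{0.85\textwidth}{for all diagrams of a fixed finite shape, the morphism between finite weighted limits induced by a fixed map of weights is a cover.}
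\end{equation}
Here the codomain is the object of data satisfying the hypothesis, and the domain is the object of such data equipped with witnesses for the conclusion.

The loop axiom is itself linear. Let $\Lambda_n$ have variables $x_0,\dots,x_n$ and a single symbol $s$, whose places are indexed by the pairs $0\le i<j\le n$, subject to
\[
s(x_0,\dots,x_0)=x_0\qquad\text{and}\qquad s(x_i)_{i<j}=s(x_j)_{i<j}.
\]
This is an idempotent loop condition in the sense of Ol\v s\'ak~\cite{Olsak}. Only three elements of $I_s$ occur in it: the constant function $\gamma$ at $0$, and the two projections $\lambda$ and $\rho$. A regular category satisfies $\Lambda_n$ just when it satisfies $(\mathrm L_n)$. In one direction, apply $(\mathrm L_n)$ to the image of $R_s$ under the projection to the coordinates $(\gamma,\lambda,\rho)$, with $p=x_0$. In the other, apply $\Lambda_n$ to the elements $(p,x_i)$ of $P\times X$ and to the relation $\{y\mid R(\pi_1y_\gamma,\pi_2y_\lambda,\pi_2y_\rho)\}$.

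\begin{Prop}\label{terms}
A variety satisfies $(\mathrm H_n)$ if and only if it satisfies $\Lambda_n$.
\end{Prop}
\begin{proof}
We work in one sort. Suppose that $s$ satisfies $\Lambda_n$. For $0\le t<n$, put $z^t_i=x$ if $i\le t$ and $z^t_i=y$ otherwise, and let
\[
e_t=s(z^t_i)_{i<j}=s(z^t_j)_{i<j}.
\]
The first expression shows that $e_{n-1}=x$, and the second that $e_0=y$. For $1\le l<n$, define $q_l(x,y,z)$ by placing $x$ in the place $(i,j)$ of $s$ when $j\le n-l$, placing $z$ there when $i\ge n-l$, and placing $y$ there otherwise. Then $q_l(x,y,y)=e_{n-l}$ and $q_l(x,x,y)=e_{n-l-1}$, which gives $(\mathrm H_n)$.

Conversely, suppose that $q_1,\dots,q_{n-1}$ satisfy $(\mathrm H_n)$. There are binary terms $c_0,\dots,c_{n-1}$ with
\[
c_{l-1}(x,y)=q_l(x,y,y)\quad\text{and}\quad c_l(x,y)=q_l(x,x,y)\qquad(1\le l<n),
\]
and $c_0$ and $c_{n-1}$ are the first and second projections. In the free algebra on $x_0,\dots,x_n$, let $R$ be the closure of $\{(x_i,x_j)\mid i<j\}$ under the $q_l$. As the $q_l$ are idempotent, it suffices to find a loop in $R$. Define
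\[
d_n=x_n,\qquad d_l=c_l(d_{l+1},x_l)\quad(0\le l<n),
\]
so that $d_{n-1}=x_{n-1}$ and $d_0=d_1$. We show by descending induction that $(d_l,d_{l+1})\in R$. This is clear for $l=n-1$. Suppose it holds for some $l\ge1$. Since $d_{l+1}$ is built from $x_{l+1},\dots,x_n$ by idempotent operations, $(x_{l-1},d_{l+1})\in R$. Applying $q_l$ to the pairs
\[
(d_l,d_{l+1}),\qquad(x_{l-1},d_{l+1}),\qquad(x_{l-1},x_l)
\]
gives $(d_{l-1},d_l)\in R$. Thus $(d_0,d_1)$ is the required loop.
\end{proof}

Now let $\C$ be a small regular category, and let $\pC=\mathbf{Lex}(\C,\Set)^\op$ be its pro-completion. This is the dual of a locally finitely presentable category, and we regard $\C$ as a full subcategory of it. We use the following facts; see~\cite{AR} for the general theory, \cite{Barr86} for regularity, and~\cite{JJ} for a systematic account.
\begin{enumerate}[(P1)]
\item $\pC$ is complete, cocomplete, well-powered and regular, and the inclusion of $\C$ preserves finite limits and all colimits that exist.
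\item Cofiltered limits in $\pC$ commute with finite colimits. The functors $\Hom(-,X)$, for $X\in\C$, send cofiltered limits to colimits, and are jointly conservative.
\item Every diagram in $\pC$ indexed by a finite category is a cofiltered limit of diagrams in $\C$.
\end{enumerate}
It follows that cofiltered limits commute with images, so that a cofiltered limit of covers is a cover. In particular, the fibre product of any small family of covers of an object is again a cover.

We write $m\cdot A$ for the coproduct of $m$ copies of $A$, and $\iota_j$ for its injections. The morphisms in the next result are the approximate co-operations of Bourn and Janelidze~\cite{BJ}, which were used in this way in~\cite{Jac18,Jac20}.

\begin{Prop}\label{coop}
Suppose that $\C$ satisfies $\Sigma$. For each $A\in\pC$ there are a cover $e\colon A'\to A$ and morphisms $\hat f\colon A'\to m_f\cdot A$ such that the identities of $\Sigma$ hold in $\Hom(A',k\cdot A)$, on reading $x_j$ as $\iota_je$ and $f(x_\sigma)$ as $(\sigma\cdot A)\hat f$. If $A$ is projective, we may take $e=1_A$.
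\end{Prop}
\begin{proof}
By (P3) and the stability of covers under cofiltered limits, the property~\eqref{form} passes from $\C$ to $\pC$. Apply it to $X=k\cdot A$ and $R_f=m_f\cdot A$, where $R_f\to X^{I_f}$ has components $\sigma\cdot A$. The coproduct injections, seen as generalised elements with domain $A$, satisfy the hypothesis. The conclusion therefore holds after passing to a cover $e$ of $A$. If $A$ is projective, compose with a section of $e$.
\end{proof}

We come to the construction of projectives. The counting argument is a categorical form of the one by which Taylor bounds subdirectly irreducible algebras and constructs equationally compact extensions~\cite{Taylor72}. It rests on the Erd\H os--Rado theorem~\cite{ER}: if $\kappa$ is infinite, and the pairs from a set of cardinality greater than $2^\kappa$ are given $\kappa$ colours, then some infinite subset is monochromatic.

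\begin{Prop}\label{proj}
If $\C$ satisfies $(\mathrm L_n)$, then every object of $\pC$ is covered by a projective.
\end{Prop}
\begin{proof}
Call a cover $Q\to A$ \emph{minimal} if no proper subobject of $Q$ covers $A$. The intersection of a chain of subobjects covering $A$ again covers $A$. So by Zorn's lemma every cover restricts to a minimal one.

Fix $A$, and let $\kappa$ be an infinite cardinal bounding both the number of morphisms of $\C$ and the number of morphisms from $A$ to objects of $\C$. We claim that
\begin{equation}\label{bound}
|\Hom(Q,X)|\le2^\kappa
\end{equation}
whenever $q\colon Q\to A$ is a minimal cover and $X\in\C$. For a relation $R\le P\times X\times X$, write $\ell(R)\le P$ for the subobject $\{p\mid\exists x.\,R(p,x,x)\}$.

Let $x,y\colon Q\to X$ be distinct, and let $R$ be the image of $(q,x,y)$. By regularity, $\ell(R)$ is the image under $q$ of the equaliser of $x$ and $y$, and so is a proper subobject of $A$. Write $q$ as a cofiltered limit of morphisms $q_\alpha\colon Q_\alpha\to A_\alpha$ of $\C$. By (P2), after slicing the indexing category we may suppose that $x$ and $y$ factor through compatible families $x_\alpha,y_\alpha\colon Q_\alpha\to X$. If $R_\alpha$ is the image of $(q_\alpha,x_\alpha,y_\alpha)$, then $\ell(R)=\lim\ell(R_\alpha)$. Hence some projection $A\to A_\alpha$ does not factor through $\ell(R_\alpha)$. We have thus found an object $P\in\C$, a morphism $a\colon A\to P$ and a relation $S\le P\times X\times X$ in $\C$ such that
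\[
(aq,x,y)\text{ factors through }S,\qquad a\text{ does not factor through }\ell(S).
\]
Order $\Hom(Q,X)$ linearly, and colour each pair $x<y$ by such a pair $(a,S)$. At most $\kappa$ colours are used. If~\eqref{bound} failed, there would be $x_0<\dots<x_n$ all of whose pairs had the same colour $(a,S)$. By $(\mathrm L_n)$ for $S$, the morphism $aq$ would factor through $\ell(S)$. Since $q$ is a cover, so would $a$. This contradiction proves~\eqref{bound}.

Next, a composite of minimal covers $Q'\to Q\to A$ is minimal: a subobject of $Q'$ which covers $A$ must cover $Q$, and so is all of $Q'$. Likewise, the limit of an inverse chain of minimal covers of $A$ is a minimal cover. Indeed, a subobject of the limit which covers $A$ must cover each term of the chain, and so covers the limit.

Suppose that the domain of every minimal cover of $A$ had a non-invertible minimal cover. Starting from $Q_0=A$ and taking limits at limit ordinals, we could form a chain of minimal covers $Q_\alpha$ of $A$, for $\alpha\le(2^\kappa)^+$, in which each $Q_{\alpha+1}\to Q_\alpha$ is a non-invertible cover. By (P2), the sets $\coprod_{X\in\C}\Hom(Q_\alpha,X)$ would then form a strictly increasing chain of injections, and the last of them would violate~\eqref{bound}. So $A$ is covered by some $Q$ all of whose minimal covers are invertible. Every cover of $Q$ restricts to a minimal one, and therefore splits. As covers are stable under pullback, $Q$ is projective.
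\end{proof}

\begin{Prop}\label{embed}
If $\C$ satisfies $(\mathrm L_n)$, then it embeds in a variety $\V$ which satisfies every linear condition that $\C$ does. If $\C$ is exact, the embedding preserves all finite colimits that exist.
\end{Prop}
\begin{proof}
For each $X\in\C$, choose a cover $P_0\to X$ and a reflexive pair $P_1\rightrightarrows P_0$ covering its kernel pair, with $P_0$ and $P_1$ projective in $\pC$. Reflexivity can be arranged by adding a summand $P_0$ to $P_1$. Let $\Pj$ be the closure of all these projectives under finite coproducts, and let $\V$ be the category of finite-product-preserving functors $\Pj^\op\to\Set$. This is a variety whose sorts are the objects of $\Pj$, and whose operations are the morphisms $P\to Q_1+\dots+Q_m$ of $\Pj$.

The functor $J\colon\pC\to\V$ with $JA=\Hom(-,A)$ is regular, since the objects of $\Pj$ are projective. By the Yoneda lemma, $\V(JP,JA)\cong\Hom(P,A)$ for $P\in\Pj$. Each $X\in\C$ is the coequaliser of its chosen pair, and $J$, being regular, preserves this coequaliser. So $J$ is fully faithful on $\C$. If $\C$ satisfies $\Sigma$, then Proposition~\ref{coop} gives morphisms $P\to m_f\cdot P$ for each $P\in\Pj$, and these are terms of sort $P$ satisfying $\Sigma$.

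Suppose now that $\C$ is exact. By Proposition~\ref{terms}, $\V$ satisfies $(\mathrm H_n)$. It follows as in~\cite{HM} that $S^n=S^{n-1}$ for each reflexive relation $S$ in $\V$. Indeed, if $a_0,\dots,a_n$ is an $S$-path, then the elements $c_l(a_l,a_{l+1})$, for $0\le l<n$, form a shorter one with the same ends. So the equivalence relation generated by a reflexive relation $R$ in $\V$ is $(RR^\circ)^{n-1}$, and the same is true in $\C$.

By exactness, a reflexive pair in $\C$ with image $R$ therefore has a coequaliser whose kernel pair is $(RR^\circ)^{n-1}$. By (P1)--(P3), this description holds also for reflexive pairs in $\pC$. Hence the regular functor $J$ preserves all reflexive coequalisers. It also preserves finite coproducts of objects of $\Pj$. Using the chosen pairs, we deduce that it preserves finite coproducts, formed in $\pC$, of objects of $\C$. Any finite colimit in $\C$ is a reflexive coequaliser in $\pC$ of such coproducts, and so is preserved too.
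\end{proof}

This proves the last two assertions of Theorem~\ref{main}. For if the $\Sigma$-algebras are $n$-permutable, then every $\Sigma$-variety satisfies $\Sigma$ and $(\mathrm L_n)$ by Proposition~\ref{terms}, and hence so does every category embedding in one. The converse, and the statement about colimits, are given by Proposition~\ref{embed}.

When $n=2$, the axiom $(\mathrm L_n)$ follows at once from the difunctionality of relations. For larger $n$ it cannot be omitted, as we now show.

\begin{Prop}
There is a small regular category which satisfies $(\mathrm H_n)$ for every $n\ge3$, but satisfies no loop axiom.
\end{Prop}
\begin{proof}
Let $(G_0,R_0)$ be the directed graph $(\mathbb N,<)$. Given $(G_i,R_i)$, form $G_{i+1}$ by adjoining distinct new elements $c(x,y)$ for $x\ne y$, and $q_1(x,y,z)$ and $q_2(x,y,z)$ for $x\ne y\ne z$. Extend $q_1$ and $q_2$ to maps $G_i^3\to G_{i+1}$ by
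\[
q_1(x,y,y)=x,\quad q_2(x,x,y)=y,\quad q_1(x,x,y)=q_2(x,y,y)=c(x,y),
\]
where $c(x,x)=x$. Let $R_{i+1}\supseteq R_i$ be the least relation making both maps graph homomorphisms. Since $q_1(x,y,z)$ determines $x$ and $q_2(x,y,z)$ determines $z$, a loop in $R_{i+1}$ would give one in $R_i$. So the union $(G,R)$ has no loops.

Consider the subsets of finite powers of $G$ definable from $R$ by regular formulas, and the functions with graphs so definable. They form a small regular category, whose inclusion in $\Set$ is conservative and regular. No loop axiom holds in it, since $R$ contains $(\mathbb N,<)$. On the other hand, any finitely many tuples in definable sets lie, together with their witnesses, in some $(G_i,R_i)$. Applying the homomorphisms $q_1,q_2\colon G_i^3\to G$ verifies $(\mathrm H_3)$. Taking the further $q_l$ to be the third projection verifies $(\mathrm H_n)$ for $n>3$.
\end{proof}

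We turn to the hull. We recall from~\cite{ALR,Garner} that the free algebraically exact category $\F(\K)$ on a small category $\K$ is the free completion of $[\K,\Set]^\op$ under sifted colimits. Its objects are the functors $[\K,\Set]\to\Set$ in the closure of the representables under sifted colimits. A diagram $D\colon\K\to\C$ in an algebraically exact category extends to a functor $D^\sharp\colon\F(\K)\to\C$ preserving small limits and sifted colimits, which sends the representable at $X$ to the weighted limit $\{X,D\}$. When $\C$ is a variety, the component of $D^\sharp A$ of sort $s$ is $A(D_s)$, where $D_s\colon\K\to\Set$ is the corresponding component of $D$.

An \emph{equation} is a morphism $\varphi$ of some $\F(\K)$. It \emph{holds} in $\C$ if $D^\sharp\varphi$ is invertible for every $D$. This completes the definition of the hull of $\Sigma$. The functors $D^\sharp$ are regular, so the assertion that $D^\sharp\psi$ is always a cover is also expressed by an equation, namely the inclusion of the image of $\psi$. In view of~\eqref{form}, it follows that \emph{a category in the hull of $\Sigma$ satisfies every linear condition that holds in all $\Sigma$-varieties}.

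Let $T$ be the free $\Sigma$-algebra monad on $\Set$, and consider the condition:
\begin{enumerate}
\item[(E5)] For all small $\K$, all $X\colon\K\to\Set$ and all $D\colon\K\to\C$, the morphism $\{TX,D\}\to\{X,D\}$ induced by the unit of $T$ is a cover.
\end{enumerate}

\begin{Prop}\label{hull}
A complete and sifted-cocomplete category $\C$ lies in the hull of $\Sigma$ just when it satisfies \textup{(E1)--(E5)}.
\end{Prop}
\begin{proof}
By Garner's theorem we may assume that $\C$ is algebraically exact. In a $\Sigma$-variety each $D_s$ is a diagram of $\Sigma$-algebras, so every $X\to D_s$ extends to $TX$. Thus (E5) holds in $\Sigma$-varieties, and hence throughout the hull.

Conversely, assume (E5), and let $\varphi\colon A\to B$ be an equation holding in all $\Sigma$-varieties. Testing it on diagrams of free $\Sigma$-algebras, we see that $\varphi_{TX}$ is bijective for every $X$. Fix $D\colon\K\to\C$. Each $b\in B(X)$ induces a morphism $\{X,D\}\to D^\sharp B$. These morphisms are jointly extremal epimorphic, by induction on the construction of $B$ from representables by sifted colimits. The image of $b$ in $B(TX)$ comes from $A(TX)$, so the composite
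\[
\{TX,D\}\to\{X,D\}\to D^\sharp B
\]
factors through $D^\sharp\varphi$. By (E5), the second of these morphisms factors through the image of $D^\sharp\varphi$. So $D^\sharp\varphi$ is a cover. The same argument applies to the diagonal $A\to A\times_BA$, so that $D^\sharp\varphi$ is also monic, and hence invertible.
\end{proof}

We now construct the promised category in the hull. Let an object of $\W$ be a functor $X\colon(\Q,\le)\to\Set$ equipped, for all rationals $p<r<q$, with a map
\[
\xi^r_{pq}\colon TX_p\to X_q.
\]
We require that $\xi^r_{pq}$ be natural in $p$ and $q$, and that its composite with the unit of $T$ be the transition map $X_p\to X_q$. We impose no relation between the maps for different values of $r$. Since $T$ is finitary, $\W$ is a variety with set of sorts $\Q$.

For $X\in\W$, put $(LX)_p=\lim_{q>p}X_q$. This is again an object of $\W$: its structure map $T(LX)_p\to(LX)_q$ at $r$ has as components the composites
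\[
T(LX)_p\to TX_{p'}\xrightarrow{\ \xi^r_{p'q'}\ }X_{q'}\qquad(q'>q),
\]
which do not depend on the choice of $p'$ between $p$ and $r$. The transition maps give a natural homomorphism $X\to LX$. As $\Q$ is densely ordered, the two induced maps $LX\to LLX$ are equal and invertible. So $L$ is the reflection onto a full subcategory $\E$ of $\W$. It preserves small limits, since these are computed sortwise. This is an instance of the construction of essential localisations from idempotent ideals~\cite{KL,ARV}.

We shall need one observation. Let $e\colon X\to Y$ in $\W$, and suppose that for all $p<q$ the transition map $Y_p\to Y_q$ lands in the image of $e_q$. Then $L$ inverts the inclusion of the image of $e$, and so \emph{$Le$ is a cover in $\E$}.

\begin{Prop}\label{E}
The category $\E$ lies in the hull of $\Sigma$.
\end{Prop}
\begin{proof}
The reflector $L\colon\W\to\E$ preserves small limits and colimits, and restricts to the identity on $\E$ up to isomorphism. So (E1)--(E4) descend from $\W$ to $\E$. For (E5), an element of $\{X,D\}_p$ is a natural transformation $X\to D_p$. Given $q>p$, choose $r$ between them. The composite $TX\to TD_p\to D_q$ with $\xi^r_{pq}$ is an element of $\{TX,D\}_q$ lying over the image of the given one. By the preceding observation, $\{TX,D\}\to\{X,D\}$ is a cover.
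\end{proof}

The idea of the counterexample is as follows. In a variety, elements which dominate all of some algebra $Y$ go on doing so when combined by an idempotent term. In $\E$, we can arrange that a combination formed at time $r$ dominates only the part of $Y$ which existed before $r$.

\begin{Prop}\label{counter}
Suppose that there is no $n$ for which the variety of $\Sigma$-algebras is $n$-permutable. Then $\E$ has a small regular subcategory $\C$, not equivalent to the terminal category, with the following property: every left exact functor from $\C$ to a variety satisfying a non-trivial linear condition sends all objects to the terminal object.
\end{Prop}
\begin{proof}
Let $A$ be the free $\Sigma$-algebra on generators $(a_r)_{r\in\Q}$, and let $\prec$ be the subalgebra of $A\times A$ generated by the pairs $(a_r,a_s)$ with $r<s$. A loop in $\prec$ would give a term satisfying some $\Lambda_n$. So by Proposition~\ref{terms} there is no loop. Write $A_{<r}$ and $A_{\le r}$ for the subalgebras generated by the $a_s$ with $s<r$ and with $s\le r$. By idempotency,
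\begin{equation}\label{dom}
y\prec a_r\quad\text{for all }y\in A_{<r}.
\end{equation}
In particular $a_r\notin A_{<r}$.

Fix a non-trivial linear condition $\Sigma'$, in $k$ variables. We first reduce it to a single term, as in~\cite{Taylor77}. Write $f*g$ for the term obtained by substituting copies of $g$, in disjoint variables, into the places of $f$. Let $t=f_1*\dots*f_h$, where the $f_l$ are the symbols of $\Sigma'$, and let $m$ be its arity. By idempotency, each $f_l$ is recovered from $t$ by identifying variables, as is a single variable. So the identities of $\Sigma'$ can be rewritten as a finite set $\Gamma$ of identities $t(x_\sigma)=t(x_\tau)$. A place of $t$ is a choice of one place in each $f_l$. Since $\Sigma'$ is non-trivial, there is therefore no place $i$ with $\sigma(i)=\tau(i)$ for all the identities in $\Gamma$. In particular $k\ge2$.

Let $I$ be the set of functions $\{1,\dots,m\}\to\{1,\dots,k\}$, and choose distinct $b_1,\dots,b_k\in A$. In the $\Sigma$-algebra $A^I$, define
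\[
v_i=(b_{\sigma(i)})_{\sigma\in I},\qquad K=\{v\mid v_\sigma=v_\tau\text{ for each identity in }\Gamma\}.
\]
Then $v_1,\dots,v_m$ are distinct, and none of them lies in the subalgebra $K$.

We define three objects of $\W$, all having inclusions as transition maps. The first two are given by $B_p=A$ and $Y_p=A_{<p}$, with structure maps induced by the algebra structure. The third is given by
\[
X_p=(A_{<p}\times A^I)\sqcup\{u_1,\dots,u_m\}.
\]
For $p<r<q$, consider the functions
\[
X_p\xrightarrow{\ \alpha\ }A_{\le r}\times A^I\xrightarrow{\ \beta\ }X_q,
\]
where $\alpha(u_i)=(a_r,v_i)$ and $\beta(a_r,v_i)=u_i$, and both act as the identity on all other elements. Since $a_r\notin A_{<p}$, the composite $\beta\alpha$ is the inclusion. The middle set is a $\Sigma$-algebra, and we define $\xi^r_{pq}$ to be $T\alpha$, followed by evaluation in this algebra, followed by $\beta$. This is natural in $p$ and $q$, so that $X\in\W$. We now have the following data in $\W$.
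\begin{enumerate}[(a)]
\item Morphisms $u_i\colon1\to X$ and $b_j\colon1\to B$. These are homomorphisms by idempotency.
\item A morphism $\pi\colon X\to B^I$ with $\pi(a,v)=v$ and $\pi(u_i)=v_i$. This is a homomorphism because $\alpha$ and $\beta$ commute with the projections to $A^I$. It satisfies $\pi_\sigma u_i=b_{\sigma(i)}$.
\item The joint equaliser $Z\le X$ of the pairs $(\pi_\sigma,\pi_\tau)$ coming from $\Gamma$. We have $Z_p=A_{<p}\times K$, and the structure maps are those of these product algebras. So the first projection is a morphism $\theta\colon Z\to Y$.
\item The relation $R\le Y\times X$ consisting of all pairs $(y,u_i)$, and all pairs $(y,(a,v))$ with $y\prec a$. To see that this is a subalgebra, consider the $\Sigma$-algebra
\[
\{(y,(a,v))\in A_{<r}\times(A_{\le r}\times A^I)\mid y\prec a\}.
\]
By~\eqref{dom}, $1\times\alpha$ maps $R_p$ into it, and clearly $1\times\beta$ maps it into $R_q$.
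\end{enumerate}
Since $\prec$ has no loops, the object $N=\{z\in Z\mid R(\theta z,z)\}$ is empty in every sort.

Apply $L$ to all of this, retaining the notation. Finite limits are preserved, and $N$ remains empty in every sort. Let $\C$ be a small regular subcategory of $\E$ containing the objects so obtained, for all of the countably many $\Sigma'$. The morphism $N\to1$ is not invertible, so $\C$ is not equivalent to the terminal category.

Finally, let $J\colon\C\to\V$ be left exact, with $\V$ a $\Sigma'$-variety, and work in any one sort of $\V$. The morphisms in (a) give elements $u_i\in JX$ and $b_j\in JB$. Put $z=t(u_1,\dots,u_m)$. By (b) we have $\pi_\sigma z=t(b_\sigma)$, so the identities $\Gamma$ show that $z\in JZ$. Let $y=\theta z$. By (d), each $(y,u_i)$ lies in $JR$. Applying the idempotent term $t$, we find that $(y,z)\in JR$, and so $z\in JN$. Thus $JN$ is inhabited in every sort. Being subterminal, it is terminal. For any $C\in\C$ we have $C\times N\cong N$, whence $JC\cong JC\times JN\cong JN\cong1$.
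\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The final assertions were proved above, so it remains to show that (i)--(iii) are equivalent. If $\Sigma$ is trivial, then every variety is a $\Sigma$-variety, and (i) and (ii) hold by Barr's theorem. If the $\Sigma$-algebras are $n$-permutable, then (ii) holds with the conditions $\Sigma$ and $\Lambda_n$. Both of these hold in all $\Sigma$-varieties, hence in the hull, and hence in the regular subcategories of its members. So (i) holds too.

Suppose that (iii) fails, and let $\C\subseteq\E$ be as in Proposition~\ref{counter}. Since $\Sigma$ is non-trivial, $\C$ embeds in no $\Sigma$-variety. By Proposition~\ref{E}, this refutes (i). A linear condition which is necessary for embeddability holds in every small regular subcategory of a $\Sigma$-variety, and so in every $\Sigma$-variety. It therefore holds in $\E$ and in $\C$, which refutes (ii).
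\end{proof}

To justify the examples in the introduction, note that the lattice operations of $\mathbb N$ preserve its strict order. By Proposition~\ref{terms}, a linear condition satisfied by lattices cannot then imply $n$-permutability. We finish by showing that powers of $\E$ are the only targets needed for Theorem~\ref{second}.

\begin{proof}[Proof of Theorem~\ref{second}]
Necessity follows because the linear conditions in question hold in the hull, and are reflected by conservative regular functors. For sufficiency, suppose that the small regular category $\C$ satisfies all of them. For $A\in\pC$, let $\varepsilon_A\colon MA\to A$ be universal among morphisms $e\colon A'\to A$ equipped with:
\begin{enumerate}[(a)]
\item Maps $T(m)\to\Hom(A',m\cdot A)$, natural in the finite set $m$, which send the unique element of $T(1)$ to $e$;
\item A lifting of $ae$ through $c$, for every cover $c\colon Y\to Z$ in $\C$ and every $a\colon A\to Z$.
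\end{enumerate}
This is a small limit in $\pC$. It is functorial in $A$, and $\varepsilon$ and the resulting morphisms $MA\to m\cdot A$ are natural.

We claim that $\varepsilon_A$ is a cover. The object classifying (b) is a fibre product of covers of $A$. The object classifying (a) is a cofiltered limit of objects, each of which classifies finitely many $\Sigma$-terms and finitely many linear identities between them, including idempotency. Such finite data form a linear condition holding in all $\Sigma$-varieties. So by Proposition~\ref{coop} each of these objects covers $A$, and the claim follows.

For finite $S\subset\Q$, let $M^S$ be the composite of copies of $M$ indexed by $S$, with the largest index outermost. For $S\subseteq S'$, applying $\varepsilon$ at the indices outside $S$ gives a transformation $M^{S'}\to M^S$. These compose correctly, by naturality of $\varepsilon$. Fix $A\in\C$, and put
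\[
A_p=\lim_{S\subset(-\infty,p)}M^SA.
\]
This is a cofiltered limit of covers of $A$, and so covers $A$. There are evident morphisms $A_q\to A_p$ for $p\le q$.

Let $p<r<q$ and $t\in T(m)$. The composites
\[
A_q\to M^{S\cup\{r\}}A=M(M^SA)\xrightarrow{\ t\ }m\cdot M^SA
\]
are compatible as $S\subset(-\infty,p)$ varies. By (P2) they induce a morphism $A_q\to m\cdot A_p$. These morphisms are natural in $m$, $p$ and $q$, and for $m=1$ we recover the transition morphism. They therefore make $(J_AX)_p=\Hom(A_p,X)$ into an object of $\W$ for each $X\in\C$. So we have a left exact functor $J_A\colon\C\to\W$.

If $Y\to Z$ is a cover in $\C$, then any $A_p\to Z$ factors through some $M^SA$ by (P2). By (b), its restriction to $A_q$ lifts to $Y$ for every $q>p$. The observation preceding Proposition~\ref{E} now shows that $LJ_A\colon\C\to\E$ is regular.

If $A'$ is a proper subobject of $A$ in $\C$, then the covers $A_q\to A$, for $q>0$, form an element of $(LJ_AA)_0$ which does not lie in $(LJ_AA')_0$. So the functors $LJ_A$, for $A\in\C$, jointly reflect the invertibility of monomorphisms. Being left exact, they are jointly conservative. They therefore define a conservative regular functor from $\C$ to a power of $\E$. This power satisfies (E1)--(E5) because $\E$ does, and so lies in the hull of $\Sigma$, as required.
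\end{proof}

\end{document}
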